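\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title{Test spaces for the infinite tree property and a submetric characterization of the Radon-Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We prove that the infinite diamond admits a bilipschitz embedding into a Banach space if and only if the space contains a bounded infinite $\delta$-tree. This answers a question of Ostrovskii, who obtained the equivalence for dual spaces. Each of the two Laakso spaces characterizes the same class. More generally, every bounded doubling metric space of Lipschitz dimension at most $1$ embeds into every Banach space containing such a tree.

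We also construct a countable submetric test space for the Radon-Nikod\'ym property.

\medskip
\noindent{\bf Keywords:} Banach space, diamond graph, infinite tree property, Laakso space, martingale, Radon-Nikod\'ym property, test space

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} Primary: 46B22; Secondary: 30L05, 46B85.

\tableofcontents

\section{Introduction and some general problems}

In 2009 Johnson asked for a metric characterization of the Radon-Nikod\'ym property (RNP). Ostrovskii \cite{Ost14a} approached this question through test spaces, following Bourgain's treatment of superreflexivity \cite{Bou86}. All Banach spaces below are real, and $B_X$ is the closed unit ball of $X$.

\begin{definition}
A metric space $M$ is a \emph{test space} for a property of Banach spaces if bilipschitz embeddability of $M$ separates the spaces with the property from the spaces without it.
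\end{definition}

\begin{problem}[{\cite{Ost14a}, \cite[Problem 3.7]{Ost16}}]\label{P:RNP}
Is there a metric space which embeds bilipschitzly into exactly those Banach spaces that fail the RNP?
\end{problem}

Three spaces have been studied in this connection. Each is the increasing union of a sequence of weighted graphs with their path metrics, and each sequence starts with one edge of length $1$.
\begin{itemize}
\item The \emph{infinite diamond} $D_\omega$ is the union of the vertex sets of the graphs $D_n$. To get $D_{n+1}$, replace every edge of $D_n$ by two parallel paths, each made of two edges of half the length.
\item The \emph{first Laakso space} $L_\omega$ is defined similarly. Now every edge is cut into four equal parts, and the path formed by the two middle parts is doubled.
\item The \emph{second Laakso space} $X_\omega$ is the union of metric graphs $X_n$. To get $X_{n+1}$, trisect all edges of $X_n$ and glue two copies of the result along the new vertices. The graph $X_n$ is identified with the first copy.
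\end{itemize}
None of them embeds into a space with the RNP \cite{CK09,Ost11,Ost14a}. None of them solves Problem \ref{P:RNP} either, as was shown in \cite{Ost14a} using the construction of Bourgain and Rosenthal \cite{BR80}. It is natural to ask which Banach spaces do contain them.

\begin{definition}
Let $\delta>0$ and let $b\ge2$ be an integer. A nonempty set $A\subset X$ is a \emph{$(b,\delta)$-bush} if each $x\in A$ is the arithmetic mean of $b$ elements of $A$, not necessarily distinct, at least one of which is at distance $\ge\delta$ from $x$. The space $X$ has the \emph{infinite tree property} if it contains a bounded $(2,\delta)$-bush for some $\delta>0$. Equivalently, it contains a bounded \emph{$\delta$-tree}, that is, a bounded sequence with $x_i=\frac12(x_{2i}+x_{2i+1})$ and $\|x_{2i}-x_i\|\ge\delta$.
\end{definition}

Embeddability of $D_\omega$ implies the infinite tree property \cite{Ost11}. For dual spaces this property is equivalent to the failure of the RNP \cite{Ste75}, and Ostrovskii \cite{Ost14a} proved that $D_\omega$ embeds into every dual space without the RNP. He left open whether $D_\omega$ embeds into every space with the infinite tree property. In general he obtained only a map which is bilipschitz on each of the quadrilaterals of $D_\omega$. Basset, Lancien and Proch\'azka \cite{BLP26} recently extended this weaker characterization to diamonds of ordinal height. Our main result removes the duality assumption and covers all three spaces.

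\begin{theorem}\label{T:Main}
The following conditions on a Banach space $X$ are equivalent.
\begin{itemize}
\item[\bf(a)] $X$ has the infinite tree property.
\item[\bf(b)] $D_\omega$ admits a bilipschitz embedding into $X$.
\item[\bf(c)] $L_\omega$ admits a bilipschitz embedding into $X$.
\item[\bf(d)] $X_\omega$ admits a bilipschitz embedding into $X$.
\item[\bf(e)] $B_X$ contains a $(b,\delta)$-bush for some $b$ and $\delta$.
\end{itemize}
If {\bf(e)} holds, the distortions can be bounded in terms of $b$ and $\delta$ only.
\end{theorem}

This is an infinite counterpart of the theorem of Johnson and Schechtman \cite{JS09}: finite diamonds, as well as finite Laakso graphs, embed with uniformly bounded distortion exactly into the nonsuperreflexive spaces. The embeddings in \cite{JS09,Ost14a} use functionals which separate whole branches of a tree, and an arbitrary $\delta$-tree does not come with such functionals. We use instead the fact that every node of a tree has exponentially many well separated descendants. The main difficulty is at the vertices of $D_\omega$, all of which have infinite degree. There we choose among the descendants at random.

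The Laakso spaces are treated as a special case of a general result. The \emph{$r$-components} of a metric space are its maximal subsets in which any two points are joined by a finite chain with steps $\le r$. Following Cheeger and Kleiner \cite{CK13}, we say that $M$ has \emph{Lipschitz dimension at most $1$} if there are a $1$-Lipschitz map $h:M\to\mathbb R$ and a constant $C$ such that, for each bounded interval $I$, the $|I|$-components of $h^{-1}(I)$ have diameter $\le C|I|$. They proved that such spaces embed into $L_1$. For bounded doubling spaces we can replace $L_1$ by any space with the infinite tree property.

\begin{theorem}\label{T:Doubling}
Every bounded doubling metric space of Lipschitz dimension at most $1$ admits a bilipschitz embedding into every Banach space with the infinite tree property.
\end{theorem}

By condition {\bf(c)} above, the class of target spaces cannot be enlarged.

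We return to the RNP. It was characterized in \cite{Ost14b} by embeddability of a thick family of geodesics, but that family necessarily depends on the Banach space \cite{Ost14a}. One can use a single space if the bilipschitz condition is imposed only on some of the pairs.

\begin{definition}[\cite{Ost14a}]
A \emph{submetric space} is a metric space $M$ in which some pairs of points are declared \emph{active}. A map $f:M\to X$ is \emph{partially bilipschitz} if, for some $C<\infty$ and all active pairs,
\[d(p,p')\le\|f(p)-f(p')\|\le C\,d(p,p').\]
\end{definition}

Submetric test spaces for reflexivity and for the infinite tree property were found in \cite{Ost14a}. We find one for the RNP.

\begin{theorem}\label{T:Sub}
There is a countable submetric space $\mathcal T\subset L_1$ such that a Banach space $X$ fails the RNP if and only if there is an injective partially bilipschitz map $\mathcal T\to X$.
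\end{theorem}

\begin{remark}
We do not solve Problem \ref{P:RNP}. Theorem \ref{T:Sub} solves only its submetric version. It does show that a negative answer cannot come from an argument which applies equally to submetric spaces.
\end{remark}

\section{Separated sets and admissible vectors}\label{S:Tools}

In Sections \ref{S:Tools} and \ref{S:Diamond}, and in Section \ref{S:Doubling}, we assume that $B_X$ contains a $(b,\delta)$-bush $A$. We fix $e\in X$ and $e^*\in X^*$ with $\|e\|=\|e^*\|=e^*(e)=1$, and put $H=\ker e^*$. A set is \emph{$\alpha$-separated} if its distinct points are at distance $\ge\alpha$.

\begin{lemma}\label{L:Entropy}
There are a nonempty set $Y\subset B_H$ and numbers $\alpha,\kappa\in(0,1]$, the numbers depending only on $b$ and $\delta$, with the following property. For each $y\in Y$ and each real $N\ge1$, the vector $y$ is the arithmetic mean of a list of at most $N$ elements of $Y$, and this list contains an $\alpha$-separated set of at least $\alpha N^\kappa$ elements.
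\end{lemma}

\begin{proof}
Let $x\in A$ and $n=\lfloor\log_bN\rfloor$. Iterating the definition of a bush, we get an $A$-valued martingale $M_0=x,M_1,\dots,M_n$ on $\{1,\dots,b\}^n$ with the uniform measure. For each $k<n$ we have $\|M_{k+1}-M_k\|\ge\delta$ with probability at least $1/b$.

Let $\{z_1,\dots,z_m\}$ be a maximal $\delta/4$-separated subset of the range of $M_n$, and let $Z$ be a random index with $\|M_n-z_Z\|\le\delta/4$. Denote by $P_k$ the conditional distribution of $Z$ given the first $k$ coordinates. Then $\|M_k-\sum_iP_k(i)z_i\|\le\delta/4$, and therefore
\[\|P_{k+1}-P_k\|_1\ge\|M_{k+1}-M_k\|-\delta/2.\]
We use the Shannon entropy $\operatorname{Ent}$ and Pinsker's inequality $D(P\|Q)\ge\frac12\|P-Q\|_1^2$ for the relative entropy, both with natural logarithms (see \cite{CT06}). Since $(P_k)$ is a martingale,
\[\mathbb E\operatorname{Ent}(P_k)-\mathbb E\operatorname{Ent}(P_{k+1})=\mathbb E\,D(P_{k+1}\|P_k)\ge\frac{\delta^2}{8b}.\]
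Hence $\ln m\ge\operatorname{Ent}(P_0)\ge n\delta^2/(8b)$. With $\kappa=\delta^2/(8b\ln b)<1$ this gives $m\ge N^\kappa/b$.

Among the $z_i$ there are at least $m/\lceil16/\delta\rceil$ on which $e^*$ varies by at most $\delta/8$. The contraction $\pi z=\frac12(z-e^*(z)e)$ maps them onto a $\delta/16$-separated subset of $H$. So we can take $Y=\pi(A)$ and $\alpha=1/(b\lceil16/\delta\rceil)$.
\end{proof}

If $y$ is the mean of $a_1,\dots,a_n$, then
\begin{equation}\label{E:Neg}
y-a_j=\sum_{i\ne j}(a_i-y).
\end{equation}

Our embeddings will be built by perturbing piecewise affine curves infinitely many times. To keep the Lipschitz constants bounded, we return the slopes to a fixed bounded set after each perturbation. This set is
\[S=\Big\{\sum_{i=1}^\infty m_iy_i:\ y_i\in Y,\ m_i\ge0,\ \sum_im_i=1,\ \sum_i\sqrt{m_i}\le4\Big\}\subset B_H.\]
For each $x\in S$ we fix one such representation, with $m_1=\max_im_i$, and put $y(x)=y_1$. Since $1\le\sqrt{m_1}\sum_i\sqrt{m_i}$, we have $m_1\ge1/16$. We also fix some $x_0\in S$.

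\begin{definition}
A vector $v$ is \emph{admissible at} $x\in S$ if $v=\sum_i\lambda_i(a_i-y(x))$ for some $a_i\in Y$ and $\lambda_i\ge0$ with $\sum_i\sqrt{\lambda_i}\le1/5$.
\end{definition}

\begin{lemma}\label{L:Correct}
Let $v$ be admissible at $x\in S$, and let $\phi$ be an affine map with slope $v$ from an interval $P$ to $H$. There is a continuous map $\widetilde\phi:P\to H$ which agrees with $\phi$ at the ends of $P$, is affine with slope in $S-x$ on each half of $P$, and satisfies $\|\widetilde\phi-\phi\|_\infty\le|P|/2$.
\end{lemma}

We call $\widetilde\phi$ the \emph{correction} of $\phi$ on $P$.

\begin{proof}
Since $\sum\lambda_i\le1/25<m_1$, the vector $x+v$ is a convex combination of elements of $Y$ with weights $\mu_1\ge\mu_2\ge\dots$ satisfying $\sum\sqrt{\mu_i}\le4.2$. Put $s=\frac12\sum_i(\mu_{2i-1}-\mu_{2i})\in[0,\mu_1/2]$. Split the weights into the two groups
\[(\mu_1-s,\mu_3,\mu_5,\dots)\quad\text{and}\quad(s,\mu_2,\mu_4,\dots),\]
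each of total mass $1/2$. After doubling the weights, the sum of the square roots in either group is at most $1+\sqrt2\sum_i\sqrt{\mu_{2i}}\le1+2.1\sqrt2<4$. Thus $x+v=\frac12(x'+x'')$ with $x',x''\in S$. Give $\widetilde\phi$ the slopes $x'-x$ and $x''-x$. They differ from $v$ by $\frac12\|x'-x''\|\le1$ in norm.
\end{proof}

\begin{lemma}\label{L:Position}
For each $K\in\mathbb N$ and $\ep>0$ there is $\eta>0$ with the following property. Let $x\in S$, let $V\subset H$ be a subspace of dimension $\le K$, and let $\Phi\subset B_{H^*}$ have at most $K$ elements. Then there are $w\in2B_H$ and $\varphi\in B_{H^*}$ such that both vectors $\pm\eta w$ are admissible at $x$, and
\[\varphi(w)\ge\alpha/4,\qquad\varphi|_V=0,\qquad|\psi(w)|\le\ep\quad(\psi\in\Phi).\]
\end{lemma}

\begin{proof}
Choose $N$ with $\alpha N^\kappa>\lceil2/\ep\rceil^K(1+12/\alpha)^K$ and apply Lemma \ref{L:Entropy} to $y(x)$. By the pigeonhole principle, the list contains an $\alpha$-separated set $E$ with $|E|>(1+12/\alpha)^K$ on which each $\psi\in\Phi$ varies by at most $\ep$. Fix $a\in E$. If all points of $E-a$ were within $\alpha/4$ of $V$, then $3B_V$ would contain an $\alpha/2$-separated set of size $|E|$. Comparison of volumes rules this out. So $\dist(w,V)\ge\alpha/4$ for some $w\in E-a$, and the Hahn-Banach theorem gives $\varphi$.

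By \eqref{E:Neg}, each of $\pm w$ is a sum of at most $N$ vectors from $Y-y(x)$. So $\eta=1/(25N^2)$ works.
\end{proof}

\section{Embedding the infinite diamond, proof of (e)$\Rightarrow$(b)}\label{S:Diamond}

\subsection{Coordinates}

Let $\DD_n=2^{-n}\mathbb Z\cap[0,1]$. For $\sigma\in\{0,1\}^{\mathbb N}$ we write $\sigma|n=(\sigma_1,\dots,\sigma_n)$. Whenever an edge is replaced by two parallel paths, label these paths $0$ and $1$. A sequence $\sigma$ then determines a geodesic between the two vertices of $D_0$: in passing from $D_{n-1}$ to $D_n$, always take the path labelled $\sigma_n$. For dyadic $t\in[0,1]$, let $[t,\sigma]$ be the vertex of this geodesic at distance $t$ from its beginning. Every point of $D_\omega$ has this form, and its first coordinate is a $1$-Lipschitz function.

Given $\sigma\ne\sigma'$ and $t\in[0,1]$, we use throughout this section the notation
\[n=\max\{i\ge0:\sigma|i=\sigma'|i\},\qquad r=\dist(t,\DD_n).\]
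The two geodesics meet at the heights in $\DD_n$. Between consecutive such heights they run along opposite sides of a subdiamond. Hence $d([t,\sigma],[t,\sigma'])=2r$.

A family of maps $F_\sigma:[0,1]\to H$ is called \emph{adapted} if, for each $i$, the restriction of $F_\sigma$ to $\DD_i$ depends only on $\sigma|i$. It suffices to find an adapted family of $L$-Lipschitz maps and $c_0>0$ such that
\begin{equation}\label{E:Goal}
\|F_\sigma(t)-F_{\sigma'}(t)\|\ge c_0r\qquad\text{for all }t,\ \sigma\ne\sigma'.
\end{equation}
Indeed, the map $[t,\sigma]\mapsto te+F_\sigma(t)$ is then well defined, and it is $(L+1)$-Lipschitz on every edge, hence on $D_\omega$. Let $\Delta$ be the distance between the images of $[t,\sigma]$ and $[t',\sigma']$. Then $\Delta\ge|t-t'|$ and $\Delta\ge c_0r-(L+1)|t-t'|$, with $r=0$ if $\sigma=\sigma'$. The points themselves are at distance at most $|t-t'|+2r$, which gives the lower bound.

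We first obtain \eqref{E:Goal} when $r$ is much smaller than $2^{-n}$, and then deal with the other pairs.

\subsection{A neighborhood of one vertex}

Put $I_j=[2^{-j-1},2^{-j}]$ for $j\ge0$.

\begin{lemma}\label{L:Vertex}
There are $c\in(0,1)$ and $k\in\mathbb N$ such that for each $x\in S$ there are continuous maps $\beta^x_\sigma:[0,1]\to H$, $\sigma\in\{0,1\}^{\mathbb N}$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\beta^x_\sigma(0)=\beta^x_\sigma(1)=0$, and the restriction of $\beta^x_\sigma$ to $[2^{-j},1]$ depends only on $\sigma|j$.
\item[\rm(ii)] On each of the $2^k$ equal parts of each $I_j$, the map $\beta^x_\sigma$ is affine with slope in $S-x$.
\item[\rm(iii)] If $\sigma|j\ne\sigma'|j$ and $0\le t\le2^{-j}$, then $\|\beta^x_\sigma(t)-\beta^x_{\sigma'}(t)\|\ge ct$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: large separated sets.} Put
\[y=y(x),\qquad q=\lceil24/\kappa\rceil,\qquad\rho=\alpha/8,\qquad\gamma=\rho^q\alpha/2,\]
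and choose $N_0\ge1$ with $\alpha N_0^\kappa\ge\lceil160/\gamma\rceil$. For each integer $T\ge1$ apply Lemma \ref{L:Entropy} to $y$ with $N=N_02^{T/8}$. Let $E_T$ be the resulting separated set, and let
\[O_T=\Big\{\sum_{i=1}^q\rho^i(a_i-y):\ a_1,\dots,a_q\in E_T\Big\}\subset B_H.\]
If two $q$-tuples first differ at the place $i$, the corresponding sums are at distance at least $\rho^i(\alpha-2\rho/(1-\rho))\ge\gamma$. So $O_T$ is $\gamma$-separated and
\begin{equation}\label{E:Size}
|O_T|=|E_T|^q\ge\lceil160/\gamma\rceil\,8^T.
\end{equation}

\medskip\noindent{\bf Step 2: random curves.} A \emph{pattern} $p$ consists of an integer $T(p)\ge1$, called its order, a residue class modulo $4$, and an assignment of values $0,1$ to those indices in $\{1,\dots,T(p)\}$ which belong to this class. For $j\ge1$, let $\mathcal A_j(\sigma)$ be the set of patterns of order at least $j$ which agree with $\sigma$ at all of their indices not exceeding $j$. These sets decrease in $j$, and $\mathcal A_j(\sigma)$ depends only on $\sigma|j$. Moreover,
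\begin{equation}\label{E:Count}
\mathcal A_j(\sigma)\text{ contains at most }8\cdot2^{(T-j)/4}\text{ patterns of order }T.
\end{equation}
Choose independent random vectors $\xi_p$, with $\xi_p$ uniform in $O_{T(p)}$. Define $\zeta_\sigma$ to be affine on each $I_j$, with $\zeta_\sigma(0)=\zeta_\sigma(1)=0$ and
\[\zeta_\sigma(2^{-j})=\sum_{p\in\mathcal A_j(\sigma)}2^{-T(p)}\xi_p\qquad(j\ge1).\]
By \eqref{E:Count}, the sum of the coefficients here is at most $20\cdot2^{-j}$. The slope of $\zeta_\sigma$ on $I_j$ equals
\begin{equation}\label{E:Slopes}
\sum_{p\in\mathcal A_j(\sigma)\setminus\mathcal A_{j+1}(\sigma)}2^{j+1-T(p)}\xi_p\quad(j\ge1),\qquad
-\sum_{p\in\mathcal A_1(\sigma)}2^{1-T(p)}\xi_p\quad(j=0).
\end{equation}
Thus $\zeta_\sigma$ is $40$-Lipschitz and satisfies (i).

Suppose that $\sigma_i\ne\sigma'_i$ for some $i\le j$. Let $p$ be the pattern of order $j+1$ which has the residue class of $i$ and agrees with $\sigma$. Then $p\in\mathcal A_{j+1}(\sigma)$ and $p\notin\mathcal A_j(\sigma')$. Therefore
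\[2^{j+1}(\zeta_\sigma(t)-\zeta_{\sigma'}(t))=\xi_p+W(t)\qquad(t\in I_j),\]
where $W$ is independent of $\xi_p$ and traces a segment of length at most $80$. Cut this segment into $\lceil160/\gamma\rceil$ pieces of length $\le\gamma/2$. The open $\gamma/4$-neighborhood of a piece contains at most one point of $-O_{j+1}$. By \eqref{E:Size}, the event
\[\min_{t\in I_j}\|\xi_p+W(t)\|<\gamma/4\]
has probability at most $8^{-j-1}$. This event is determined by the pair $\sigma|(j+1)$, $\sigma'|(j+1)$, and $\sum_{j\ge1}4^{j+1}8^{-j-1}<1$. So we can fix the $\xi_p$ in such a way that none of these events occurs. Then $\zeta_\sigma$ satisfies (iii) with the constant $\gamma/8$.

\medskip\noindent{\bf Step 3: admissibility.} We write each slope in \eqref{E:Slopes} as $\sum\lambda_i(a_i-y)$ with $a_i\in Y$ and $\lambda_i\ge0$. For $j\ge1$ we just expand the $\xi_p$, and \eqref{E:Count} gives
\[\sum\sqrt{\lambda_i}\le8q\sum_{T\ge j}2^{(T-j)/4}\,2^{(j+1-T)/2}.\]
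For $j=0$ we also use \eqref{E:Neg} to change the sign, and get
\[\sum\sqrt{\lambda_i}\le8qN_0\sum_{T\ge1}2^{T/4}\,2^{T/8}\,2^{(1-T)/2}.\]
Both bounds are finite and do not depend on $j$, $\sigma$ or $x$. Hence there is $\theta\in(0,1)$, independent of $x$, such that all slopes of all maps $\theta\zeta_\sigma$ are admissible at $x$.

Put $c=\theta\gamma/16$ and choose $k$ with $2^{1-k}\le c$. Divide each $I_j$ into $2^{k-1}$ equal parts and replace $\theta\zeta_\sigma$ by its correction on each part, making the choices on $I_j$ depend only on $\sigma|(j+1)$. The resulting maps $\beta^x_\sigma$ satisfy (i) and (ii). For $t\in I_j$ the value has changed by at most $2^{-k}|I_j|\le ct/2$, so (iii) holds too.
\end{proof}

By (i) and (ii), the maps $\beta^x_\sigma$ are $2$-Lipschitz and $\|\beta^x_\sigma\|_\infty\le1$. We now fix an integer $J\ge k+2$ with $2^{3-J}\le c/2$.

\subsection{Pairs which are close to a common vertex}

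\begin{proposition}\label{P:Near}
There is an adapted family of $1$-Lipschitz maps $f_\sigma:[0,1]\to H$ such that $\|f_\sigma(t)-f_{\sigma'}(t)\|\ge cr/2$ whenever $r\le2^{-n-J-1}$.
\end{proposition}

\begin{proof}
The \emph{level} of a dyadic number $u\in[0,1]$ is the least $\ell\ge0$ with $u\in\DD_\ell$. The \emph{sites} of $u$ are those of the intervals $[u-2^{-\ell-J},u]$ and $[u,u+2^{-\ell-J}]$ which lie in $[0,1]$. We assign the level $\ell$ to them as well. Sites are dyadic intervals, and different sites of one level have disjoint interiors. Also,
\begin{equation}\label{E:Far}
\dist(Q',u)\ge2^{-\ell'-1}\quad\text{if $Q'$ is a site of level $\ell'$ greater than the level of $u$.}
\end{equation}

We define $1$-Lipschitz maps $f^\ell_\sigma$ by induction, starting with $f^0_\sigma(t)=tx_0$. They will satisfy the following condition.
\begin{itemize}
\item[$(*)$] On each site $Q$ of level $\ell$, the map $f^\ell_\sigma$ is affine. Its slope $x$ belongs to $S$ and depends only on $Q$ and $\sigma|\ell$.
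\end{itemize}
Assume this, and let $Q$ be a site of a number $u$ of level $\ell$. Put
\[\beta_{Q,\sigma}(t)=\pm|Q|\,\beta^x_{(\sigma_{\ell+1},\sigma_{\ell+2},\dots)}\big(|t-u|/|Q|\big)\qquad(t\in Q),\]
with the plus sign for the right site and the minus sign for the left one. Let $\beta_{Q,\sigma}=0$ outside $Q$. Then $\|\beta_{Q,\sigma}\|_\infty\le|Q|=2^{-\ell-J}$, and for each $m\ge0$,
\begin{equation}\label{E:Delay}
\beta_{Q,\sigma}(t)\text{ depends only on }\sigma|m\quad\text{if }|t-u|\ge2^{-m-1}.
\end{equation}
Indeed, the value is $0$ if $m+1\le\ell+J$. Otherwise, by $(*)$ and (i), it depends only on $\sigma|(m+1-J)$.

Let $f^{\ell+1}_\sigma=f^\ell_\sigma+\sum_Q\beta_{Q,\sigma}$, the sum being over the sites of level $\ell$. By (ii), the set $Q\setminus\{u\}$ is divided into dyadic \emph{pieces} on which $f^{\ell+1}_\sigma$ is affine with slope in $S$. A piece containing $t$ has length at least $2^{-k-1}|t-u|$. In particular, $f^{\ell+1}_\sigma$ is $1$-Lipschitz.

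Let us verify $(*)$ for a site $Q'$ of level $\ell'$, given the earlier steps. By \eqref{E:Far} and \eqref{E:Delay}, the restriction of $f^{\ell'}_\sigma$ to $Q'$ depends only on $\sigma|\ell'$. A site of lower level either contains $Q'$ or misses its interior. If no such site contains $Q'$, the slope is $x_0$. Otherwise let $Q$ be the smallest one that does, and let $\ell$ be its level. Then $f^{\ell'}_\sigma=f^{\ell+1}_\sigma$ on $Q'$. By \eqref{E:Far}, a piece of $Q$ meeting the interior of $Q'$ has length at least $2^{-k-\ell'-2}\ge|Q'|$. Both intervals are dyadic, so this piece contains $Q'$. This proves $(*)$.

The uniform limits $f_\sigma=\lim_\ell f^\ell_\sigma$ are $1$-Lipschitz. Let $t\in\DD_i$. The maps $\beta_{Q,\sigma}$ of level at least $i$ vanish at $t$. Those of lower level either vanish at $t$ or are covered by \eqref{E:Delay} with $m=i$. Thus the family is adapted.

Finally, suppose that $0<r\le2^{-n-J-1}$, and let $u\in\DD_n$ be the point nearest to $t$. Its level $\ell$ is at most $n$, and $t$ lies in a site $Q$ of $u$. The slope $x$ in $(*)$ is the same for $\sigma$ and $\sigma'$. The shifted sequences differ at the place $j=n+1-\ell$, and $r/|Q|\le2^{-j}$. So (iii) gives
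\[\|\beta_{Q,\sigma}(t)-\beta_{Q,\sigma'}(t)\|\ge cr.\]
All other points of $\DD_n$ are at distance at least $2^{-n-1}$ from $t$. By \eqref{E:Delay}, their sites contribute equally to $f_\sigma(t)$ and $f_{\sigma'}(t)$. A site of level $\ell'>n$ can contain $t$ only if $2^{-\ell'}\le2r$, by \eqref{E:Far}. So these sites contribute at most
\[2\sum_{2^{-\ell'}\le2r}2^{-\ell'-J}\le2^{3-J}r\le cr/2\]
to the difference.
\end{proof}

\subsection{The remaining pairs}

In the next proposition it is essential that the constant in \eqref{E:Upper} does not depend on $\Lambda$.

\begin{proposition}\label{P:Far}
For each $\Lambda\ge1$ there is an adapted family of maps $g_\sigma:[0,1]\to H$, with a common Lipschitz constant, such that
\begin{equation}\label{E:Upper}
\|g_\sigma(t)-g_{\sigma'}(t)\|\le2^{J+5}r\qquad\text{for all }t,\ \sigma\ne\sigma',
\end{equation}
and the maps $F_\sigma=\Lambda f_\sigma+g_\sigma$ satisfy
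\begin{equation}\label{E:Lower}
\|F_\sigma(t)-F_{\sigma'}(t)\|\ge\alpha r/8\qquad\text{whenever }r\ge2^{-n-J-1}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\ep>0$ and $m\in\mathbb N$ such that
\begin{equation}\label{E:Choice}
6\ep+(2\Lambda+4)2^{-m}\le\alpha2^{-J-4}.
\end{equation}
Let $\eta$ be given by Lemma \ref{L:Position} for this $\ep$ and $K=2\cdot4^m$. Choose an integer $R\ge J+3$ with $2^{-R}\le\ep\eta$. For $i\ge0$ put
\[\tau_i(t)=\max\{\dist(t,\DD_i)-2^{-i-J-2},\,0\}.\]
An \emph{edge of level $i$} is a pair $E=(I,s)$, where $I\subset[0,1]$ is a dyadic interval of length $2^{-i}$ and $s\in\{0,1\}^i$. Its \emph{ancestors} are the edges $(I',s')$ of lower levels for which $I'\supset I$ and $s'$ is an initial segment of $s$.

By induction on $i$ we construct continuous maps $G_{i,\sigma}:[0,1]\to H$ which depend only on $\sigma|(i+1)$ and vanish wherever $\tau_i$ vanishes. We require that
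\[\Gamma_{i,\sigma}(t)=tx_0+\eta\sum_{\substack{0\le i'\le i\\ i'\equiv i\ (\mathrm{mod}\ R)}}G_{i',\sigma}(t)\]
be affine, with slope in $S$, on each dyadic interval of length $2^{-i-R}$. For $i<0$ we put $\Gamma_{i,\sigma}(t)=tx_0$.

Let $E=(I,s)$ be an edge of level $i$, and let $\sigma|i=s$. The map $\Gamma_{i-R,\sigma}$ is affine on $I$, with a slope $x\in S$ depending only on $E$. Let
\[V=\operatorname{span}\{f_{\sigma''}(t):\ t\in I\cap\DD_{i+m},\ \sigma''|i=s\}.\]
Since $(f_\sigma)$ is adapted, $\dim V\le(2^m+1)2^m\le K$. Let $\Phi$ consist of the functionals $\varphi_{E'}$ already attached to the ancestors $E'$ of $E$ of levels at least $i-m$. Lemma \ref{L:Position} gives a vector $w_E$ and a functional $\varphi_E$.

The map $(-1)^{\sigma_{i+1}}\eta\,\tau_i\,w_E$ is affine on each dyadic subinterval of $I$ of length $2^{-i-R+1}$. On such an interval it either vanishes or has slope $\pm\eta w_E$. Correct it on the intervals of the second kind, and define $\eta G_{i,\sigma}$ on $I$ to be the result. The inductive requirements hold. Moreover, on $I$,
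\begin{equation}\label{E:G}
\|G_{i,\sigma}-(-1)^{\sigma_{i+1}}\tau_iw_E\|\le\ep2^{-i},\qquad\text{and hence}\qquad\|G_{i,\sigma}\|\le2^{1-i}.
\end{equation}

Put $g_\sigma=\sum_{i\ge0}G_{i,\sigma}$. Each $\Gamma_{i,\sigma}$ is $1$-Lipschitz, so $g_\sigma$ is $(2R/\eta)$-Lipschitz. The family is adapted because $G_{i,\sigma}$ vanishes on $\DD_i$ and depends only on $\sigma|(i+1)$.

The terms with $i<n$ cancel in $g_\sigma(t)-g_{\sigma'}(t)$. For $i\ge n$ we have $\dist(t,\DD_i)\le r$, so the $i$th terms vanish unless $2^{-i}<2^{J+2}r$. Summing the bounds in \eqref{E:G}, we get \eqref{E:Upper}.

Now let $r\ge2^{-n-J-1}$, so that $\tau_n(t)\ge r/2$. Let $E=(I,\sigma|n)$ be the edge of level $n$ with $t\in I$, and apply $\varphi_E$ to $F_\sigma(t)-F_{\sigma'}(t)$. We estimate the absolute values of the contributions.
\begin{itemize}
\item Since $\sigma_{n+1}\ne\sigma'_{n+1}$, the level $n$ contributes at least $\alpha r/4-2\ep2^{-n}$.
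\item The edges involved at the levels $n<i\le n+m$ have $E$ as an ancestor. So $|\varphi_E(G_{i,\sigma}(t))|\le2\ep2^{-i}$, and the same holds for $\sigma'$. Together these levels contribute at most $4\ep2^{-n}$.
\item The levels $i>n+m$ contribute at most $4\cdot2^{-n-m}$.
\item Both $f_\sigma(t)$ and $f_{\sigma'}(t)$ are within $2^{-n-m}$ of the space $V$, on which $\varphi_E$ vanishes. They contribute at most $2\Lambda2^{-n-m}$.
\end{itemize}
By \eqref{E:Choice}, the error terms add up to at most $\alpha2^{-n-J-4}\le\alpha r/8$. This proves \eqref{E:Lower}.
\end{proof}

Take $\Lambda=2^{J+7}/c$. If $r\le2^{-n-J-1}$, then Proposition \ref{P:Near} and \eqref{E:Upper} give
\[\|F_\sigma(t)-F_{\sigma'}(t)\|\ge(\Lambda c/2-2^{J+5})r\ge r.\]
For all other pairs we have \eqref{E:Lower}. So \eqref{E:Goal} holds, and $D_\omega$ embeds into $X$. All constants depend only on $\alpha$ and $\kappa$, hence only on $b$ and $\delta$. \hfill$\Box$

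\section{Spaces of Lipschitz dimension one}

\subsection{Proof of Theorem \ref{T:Doubling}}\label{S:Doubling}

We use only condition {\bf(e)}. As in Assouad's embedding theorem \cite{Ass83}, we add up bumps at all scales and group the scales into residue classes.

Let $h$ and $C$ be as in the definition of Lipschitz dimension. We may assume that $M$ has diameter at most $1$ and that $C=2^{n_0}$ with $n_0\in\mathbb N$. Choose $\ep>0$ and an integer $m\ge n_0$ with
\begin{equation}\label{E:Choice2}
16C\ep+2^{3-m}\le\alpha/48.
\end{equation}

We use the standard pair of shifted dyadic grids. For $a\in\{0,\frac13\}$, the intervals of level $n\ge0$ in the grid $a$ are $[a+i2^{-n},a+(i+1)2^{-n})$, $i\in\mathbb Z$. Put $\tau_I(t)=\dist(t,\mathbb R\setminus I)$. Endpoints of level $n$ from different grids are at least $2^{-n}/3$ apart. So for all $t$ and $n$ there is an interval $I$ of level $n$ with $\tau_I(t)\ge2^{-n}/6$.

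A \emph{cell} over a grid interval $I$ is an $|I|$-component of $h^{-1}(I)$; we regard $I$ as part of its data. For each grid, the cells of successive levels form nested partitions of $M$. Two different cells over $I$ and $I'$ are \emph{neighbors} if their levels differ by at most $m$ and the distance between them is at most $2C\max\{|I|,|I'|\}$. Cells over $I$ have diameter at most $C|I|$ and are at least $|I|$ apart. Since $M$ is doubling and $h$ is Lipschitz, each cell has at most $K$ neighbors for some constant $K$, and each level has finitely many cells.

Take $\eta$ from Lemma \ref{L:Position} and an integer $R\ge2$ with $2^{-R}\le\ep\eta$. The \emph{color} of a cell consists of its grid and its level modulo $R$. Enumerate the cells in order of nondecreasing level. To each cell $E$, over an interval $I$ of level $n$, we attach a continuous map $G_E:\mathbb R\to H$ vanishing outside $I$. We require that
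\begin{equation}\label{E:Curve}
tx_0+\eta\sum_{E'}G_{E'}(t)
\end{equation}
be affine with slope in $S$ on each subinterval of $I$ of level $n+R$ in the same grid. Here $E'$ runs over $E$ and the cells of lower level and the same color which contain $E$.

By induction, the expression \eqref{E:Curve} without the term $G_E$ is affine on $I$ with some slope $x\in S$. Apply Lemma \ref{L:Position} with $V$ spanned by the vectors $w_{E'}$ of the earlier neighbors of $E$, and with $\Phi$ consisting of their functionals $\varphi_{E'}$. This gives $w_E$ and $\varphi_E$. Define $\eta G_E$ by correcting $\eta\tau_Iw_E$ on the subintervals of $I$ of level $n+R-1$. The requirement then holds, and
\begin{equation}\label{E:GE}
\|G_E-\tau_Iw_E\|_\infty\le\ep2^{-n},\qquad\|G_E\|_\infty\le2^{1-n}.
\end{equation}
For any two neighbors, whichever came first, we have $|\varphi_E(w_{E'})|\le\ep$. By induction each map \eqref{E:Curve} is $1$-Lipschitz on $\mathbb R$. Hence the sum of the $G_E$ over a chain of consecutive nested cells of one color is $(2/\eta)$-Lipschitz. Define
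\[g(p)=\sum_{E\ni p}G_E(h(p)),\qquad F(p)=h(p)e+g(p).\]

Fix $p\ne p'$, and put $d=d(p,p')$, $t=h(p)$, $t'=h(p')$. Write $g=g_1+g_2$, where $g_1$ contains the levels $i$ with $2^{-i}\ge d$. We claim that
\begin{equation}\label{E:Coarse}
\|g_1(p)-g_1(p')\|\le L|t-t'|,\qquad L=8R/\eta.
\end{equation}
Consider one of the $2R$ colors. As long as $t$ and $t'$ lie in the same interval, the points $p$ and $p'$ lie in the same cell, because $d\le2^{-i}$. These cells contribute at most $2|t-t'|/\eta$. At the first level where the intervals differ, some point $u$ between $t$ and $t'$ is interior to neither of them. All remaining maps $G_E$ vanish at $u$, so they contribute at most $2(|t-u|+|t'-u|)/\eta=2|t-t'|/\eta$. This proves \eqref{E:Coarse}. Since $\|g_2\|_\infty\le8d$ by \eqref{E:GE}, the map $F$ is Lipschitz.

For the lower bound, put $\Delta=\|F(p)-F(p')\|\ge|t-t'|$ and choose $n$ with $C2^{-n}<d\le2C2^{-n}$. If $|t-t'|\ge2^{-n}/6$, there is nothing to prove. Otherwise take $I$ of level $n$ with $\tau_I(t)\ge2^{-n}/6$. Then $t'\in I$. The cell $E$ over $I$ which contains $p$ does not contain $p'$, because $d>C|I|$.

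The sum $g_2$ involves the level $n$ and no level below $n-n_0$. Each level gives at most four terms in $g_2(p)-g_2(p')$. Up to the level $n+m$, all cells involved, other than $E$, are neighbors of $E$. By \eqref{E:GE} and \eqref{E:Choice2},
\[\varphi_E\big(g_2(p)-g_2(p')\big)\ge\frac{\alpha}{24}2^{-n}-4\sum_{i\ge n-n_0}2\ep2^{-i}-4\sum_{i>n+m}2^{1-i}\ge\frac{\alpha}{48}2^{-n}.\]
Together with \eqref{E:Coarse}, this gives $\Delta\ge\alpha2^{-n}/48-(L+1)|t-t'|$. Therefore $(L+2)\Delta\ge\alpha d/(96C)$. \hfill$\Box$

\subsection{Application to the Laakso spaces, end of the proof of Theorem \ref{T:Main}}

The spaces $L_\omega$ and $X_\omega$ are subsets of the inverse limits in \cite[Examples 1.2 and 1.4]{CK13}. These limits are bounded and doubling \cite{Laa00,LP01} and have Lipschitz dimension at most $1$ \cite[Section 1]{CK13}. These properties pass to subsets. So Section \ref{S:Doubling} shows that {\bf(e)} implies {\bf(c)} and {\bf(d)}, with distortions depending only on $b$ and $\delta$. Section \ref{S:Diamond} shows that {\bf(e)} implies {\bf(b)}, and {\bf(a)} implies {\bf(e)} by scaling.

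The converse implications follow the argument of \cite{Ost11}. Let $b=2,4,9$ for $D_\omega$, $L_\omega$, $X_\omega$, respectively. In each case the ends of any edge of length $l$ are joined, in a later graph, by two paths of $b$ edges of length $l/b$ whose $i$th vertices are at distance $2l/b$ for some $i$. For $X_\omega$, use the two copies of the middle third, trisect once more, and take $i=4$.

Suppose that $\lambda d(u,v)\le\|f(u)-f(v)\|\le d(u,v)$ for all $u,v$, where $\lambda>0$. Let $A\subset B_X$ consist of the vectors $(f(v)-f(u))/d(u,v)$, where $uv$ is an edge of one of the graphs. For $x\in A$, each of the two paths represents $x$ as the mean of $b$ elements of $A$. If all these $2b$ elements were at distance less than $\lambda/b$ from $x$, the images of the $i$th vertices would be at distance less than $2\lambda l/b$, which is impossible. So $A$ is a $(b,\lambda/b)$-bush. Thus {\bf(b)} implies {\bf(a)}, and each of {\bf(c)} and {\bf(d)} implies {\bf(e)}. \hfill$\Box$

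\section{A submetric test space for the RNP, proof of Theorem \ref{T:Sub}}

Let $\mathcal W$ be the set of finite words in $0$ and $1$. For $s\in\mathcal W$, let $I_s\subset(0,1)$ be the corresponding open dyadic interval of length $2^{-|s|}$. By a \emph{dyadic martingale} we mean a family $(u_s)_{s\in\mathcal W}$ with $u_s=\frac12(u_{s0}+u_{s1})$.

Let $Z$ be the $\ell_1$-sum of copies of $L_1(0,1)$, consisting of one main copy and one auxiliary copy for each $a\in\mathcal W$. This space is isometric to $L_1$. Denote the function $2^{|s|}\mathbf 1_{I_s}$ by $\chi_s$ in the main copy, and by $\chi^a_s$ in the copy indexed by $a$. Whenever $a$ is an initial segment of $s$, put
\[z_{a,s}=(\chi_s-\chi_a)+(\chi^a_{s0}-\chi^a_{s1}),\qquad\text{so that}\qquad2\le\|z_{a,s}\|\le4.\]
Let $\mathcal T$ be the set of finite rational linear combinations of the $\chi_s$ and $\chi^a_s$. A pair $(g,g')$ is active if $g\ge g'$, or $g\le g'$, or $g-g'$ is a rational multiple of some $z_{a,s}$.

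An operator can be bounded below on $z_{a,s}$ for either of two reasons: the main martingale has moved since the time $a$, or the auxiliary one is still moving. A space without the RNP may need a very long time to achieve the first. During that time we use a finite tree to achieve the second.

We need the following classical facts.
\begin{itemize}
\item $X$ has the RNP if and only if each bounded operator $L_1(0,1)\to X$ is given by integration against a bounded strongly measurable function. In such a space, bounded martingales converge almost everywhere \cite{DU77}.
\item A Lipschitz map from a separable Banach space to a space with the RNP is G\^ateaux differentiable at some point \cite[Theorem 6.42]{BL00}.
\item The unit ball of a nonreflexive space contains a sequence $(x_i)$ such that $\dist(\conv\{x_i\}_{i\le j},\conv\{x_i\}_{i>j})\ge\frac12$ for all $j$ \cite{Jam64}.
\end{itemize}
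The next lemma is in the spirit of the separated bushes of Kunen and Rosenthal \cite{KR82}.

\begin{lemma}\label{L:Escape}
If $X$ fails the RNP, there are $\delta>0$, a dyadic martingale $(u_s)\subset B_X$ and integers $n(a)$, $a\in\mathcal W$, such that $\|u_s-u_a\|\ge\delta$ whenever $|s|\ge n(a)$.
\end{lemma}

\begin{proof}
Let $W:L_1(0,1)\to X$ be a nonrepresentable operator of norm $1$. The closure $X_0$ of its range is separable, so we may regard it as a subspace of $\ell_\infty$. There are measurable functions $w_j$ with $|w_j|\le1$ and $(Wg)_j=\int gw_j$. Put $w(t)=(w_j(t))_j\in\ell_\infty$.

The function $\|w(t)-y\|$ is measurable for each $y\in X_0$, and hence so is $\dist(w(t),X_0)$. If the latter vanished almost everywhere, $w$ would be a strongly measurable function representing $W$. So, by Lusin's theorem, there are $\delta>0$ and a compact set $K$ of positive measure on which $\dist(w,X_0)>\delta$ and all $w_j$ are continuous.

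For $y\in X_0$, the set $K$ is covered by the relatively open sets $\{\pm(w_j-y_j)>\delta\}$. Let $\rho(y)>0$ be a Lebesgue number of this cover. Then
\begin{equation}\label{E:Small}
\|Wg-y\|\ge\delta
\end{equation}
for each probability density $g$ carried by a subset of $K$ of diameter less than $\rho(y)$.

Put $\nu_s=|I_s\cap K|/|K|$. By induction on $|s|$, choose dyadic rationals $p_s\ge0$ such that $p_\emptyset=1$, $p_s=p_{s0}+p_{s1}$, and
\[p_s<2\nu_s\ \text{ if }\nu_s>0,\qquad p_s=0\ \text{ if }\nu_s=0.\]
This can be done by splitting $p_s$ nearly in the ratio $\nu_{s0}:\nu_{s1}$. There is a density $0\le g\le2\cdot\mathbf 1_K/|K|$ with $\int_{I_s}g=p_s$ for all $s$. Its distribution function $G(t)=\int_0^tg$ maps dyadic rationals to dyadic rationals.

The functions $g_s=2^{|s|}g\,\mathbf 1_{G^{-1}(I_s)}$ are probability densities carried by $K$, and they form a dyadic martingale in $L_1$. Given $m$, take $n$ with $G(\DD_m)\subset\DD_n$. If $|s|\ge n$, the interval $G^{-1}(I_s)$ misses $\DD_m$, so its length is at most $2^{-m}$. It remains to put $u_s=Wg_s$ and apply \eqref{E:Small} with $y=u_a$.
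\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sub}]
Suppose that $X$ fails the RNP. Take $\delta$, $u_s$ and $n(a)$ from Lemma \ref{L:Escape}; note that $n(a)>|a|$. For each $a$, let $F_a$ be the span of $\{u_s:|s|\le n(a)\}$. Take finitely many functionals in $B_{X^*}$ which norm $F_a$ up to the factor $2$, and let $X_a$ be their common kernel. Then
\[\|y+x\|\ge\|x\|/3\qquad(y\in F_a,\ x\in X_a).\]
Since $X$ is nonreflexive, so is $X_a$. Take a sequence $(x_i)$ in $B_{X_a}$ as in the third fact above. Its averages over the dyadic blocks of $\{1,\dots,2^{n(a)}\}$ give a dyadic martingale $(v^a_s)$ in $B_{X_a}$, continued as a constant after the level $n(a)$. It satisfies
\[\|v^a_{s0}-v^a_{s1}\|\ge\tfrac12\quad(|s|<n(a)),\qquad v^a_{s0}=v^a_{s1}\quad(|s|\ge n(a)).\]
The formulas $U\chi_s=u_s$ and $U\chi^a_s=v^a_s$ define an operator $U:Z\to X$ of norm at most $1$. We have $\|Uz_{a,s}\|\ge1/6$ if $|s|<n(a)$, and $\|Uz_{a,s}\|\ge\delta$ otherwise. Put $c=\min\{1/6,\delta\}$.

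Let $e\in X$ be a unit vector. Since $Z$ is separable and $X$ is infinite-dimensional, there is an injective operator $U_0:Z\to X$ of norm at most $1$. For $0<\lambda\le c/8$ put
\[U_\lambda g=Ug+2\Big(\int g\Big)e+\lambda U_0g.\]
If $g\ge0$, then $\|U_\lambda g\|\ge(1-\lambda)\|g\|$. Since $\int z_{a,s}=0$, we also have $\|U_\lambda z_{a,s}\|\ge c/2\ge c\|z_{a,s}\|/8$. So $(8/c)U_\lambda$ is partially bilipschitz on $\mathcal T$. A nonzero element of $\mathcal T$ lies in $\ker U_\lambda$ for at most one $\lambda$. As $\mathcal T$ is a countable group, $U_\lambda$ is injective on $\mathcal T$ for a suitable $\lambda$.

Conversely, suppose that $X$ has the RNP and $f:\mathcal T\to X$ is partially bilipschitz. We linearize $f$ as in the characterization of reflexivity in \cite{Ost14a}. Passing from $g$ to $g'$ through $\max\{g,g'\}\in\mathcal T$, we see that $f$ is Lipschitz, so it extends to $Z$. By continuity,
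\[\|f(g+\lambda z_{a,s})-f(g)\|\ge2|\lambda|\qquad(g\in Z,\ \lambda\in\mathbb R).\]
Hence a G\^ateaux derivative $U:Z\to X$ of $f$ satisfies $\|Uz_{a,s}\|\ge2$ for all the vectors $z_{a,s}$.

The martingales $(U\chi_s)$ and $(U\chi^a_s)$, $a\in\mathcal W$, are bounded, and there are countably many of them. So all of them converge along some branch $s_0,s_1,\dots$, where $|s_n|=n$. Choose $a=s_i$ such that $\|U\chi_{s_n}-U\chi_a\|\le1$ for all $n\ge i$. Then, for $n\ge i$,
\[2\le\|Uz_{a,s_n}\|\le1+2\,\|U\chi^a_{s_{n+1}}-U\chi^a_{s_n}\|.\]
The right-hand side tends to $1$, a contradiction.
\end{proof}

\end{document}
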